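\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sn}[1]{\lvert\!\lvert\!\lvert #1 \rvert\!\rvert\!\rvert}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{rk*}{Remark}

\title{Kernel compactification of Koopman generators\\ beyond the Lyapunov time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
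The generator $V$ of a Koopman group can be approximated by the compact, skew-adjoint operator $W_h=K_hVK_h$, where $K_h$ is a Markov kernel operator of bandwidth $h$. For an exponentially mixing flow, $e^{tW_h}f$ ceases to approximate $e^{tV}f$ in $L^2$ after a time of order $\log(1/h)$. We prove that it nevertheless remains correct on resolved scales for a time polynomial in $1/h$. For a Lipschitz observable $f$ and a normalized rational quadratic kernel, the error seen at spatial resolution $\delta$ is at most $C(1+t)(h/\delta)^c$ for all $t\ge0$. This holds for every hyperbolic SRB measure whose hyperbolicity constant has a finite moment of some positive order, in particular for the Lorenz 63 attractor. The measure may be singular, and neither uniform hyperbolicity nor mixing is assumed. Under exponential mixing, the spectral projections of $W_h$ converge on Lipschitz observables at a polynomial rate, uniformly over frequency intervals. A data-driven version converges at a polynomial rate in a single limit. In contrast, sharp Galerkin truncation cannot do better than a logarithmic rate, even for the geodesic flow of a hyperbolic surface. The proof shows that the kernel acts as an absorbing layer from which fine-scale oscillations do not return.
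\end{abstract}

\section{Introduction}

A flow $\Phi^t$ preserving a probability measure $\mu$ acts on $L^2(\mu)$ through the unitary Koopman operators $U^tf=f\circ\Phi^t$. Operator-theoretic methods for time series replace this group by a finite linear model. Such a model has two main uses:
\begin{enumerate}[(i)]
\item \emph{Prediction:} its evolution stands in for $U^t$.
\item \emph{Spectral analysis:} its eigenfrequencies and eigenfunctions stand in for the spectral measure of $U^t$.
\end{enumerate}
The two are linked, since resolving frequencies to precision $\eta$ requires accuracy up to time $1/\eta$. This paper asks for how long a unitary model of a chaotic flow stays accurate.

\subsection{Compactification of the generator}

Write $U^t=e^{tV}$ and $V=\int i\omega\,dE(\omega)$. Das, Giannakis and Slawinska \cite{DGS} proposed to compose $V$ on both sides with a kernel integral operator. The result is compact and skew-adjoint. It has an orthonormal eigenbasis, generates a unitary group, and can be estimated from one trajectory. Their convergence results concern fixed time intervals and fixed frequency sets, carry no rates, and involve up to four successive limits in the data-driven setting.

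We study the member $W_h=K_hVK_h$ of their general family \cite[Section~3]{DGS} in which $K_h$ is a bistochastic kernel operator of bandwidth $h$.

\subsection{The logarithmic time barrier}

Under chaotic dynamics, $U^tf$ develops oscillations of wavelength $h$ after a time of order $\log(1/h)$, which we call the Lyapunov time of the approximation. Gronwall-type estimates contain a factor $e^{Ct}$ and stop there. In the $L^2$ norm the barrier is real (Proposition~\ref{prop:limits}).

The question is whether the error stays at fine scales. A unitary model cannot dissipate it, so it may come back to large scales as an echo. If it does, each additional unit of lead time, or of inverse frequency resolution, multiplies the required model size by a constant.

\subsection{Review of existing methodologies}

Qualitative convergence is known for extended dynamic mode decomposition \cite{KM}, for its measure-preserving variant \cite{Colbrook}, and for compactifications of the resolvent \cite{GV,VG}. Rates are available for smoothed spectral measures \cite{CT}, and for delay dictionaries built from the future of a given observable \cite{Colbrook}. Computable forecast error bounds in norm are given in \cite{Conradie}. None of these shows that a unitary model built from a static kernel remains accurate after the Lyapunov time.

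Long-time control is known for \emph{dissipative} regularizations of \emph{uniformly} hyperbolic systems, through anisotropic function spaces \cite{BKL,DZ}. The picture behind it, that observables escape to high frequency, was made explicit by Faure and Sj\"ostrand \cite{FS}. We use this picture, but those spaces are not available for a unitary scheme on the $L^2$ space of a singular, nonuniformly hyperbolic measure.

Three other ideas have precedents. Averaging along one invariant foliation to gain regularity along the other is a standard device in hyperbolic dynamics; see \cite{Liverani}. Tail estimates for Pesin sets are studied in \cite{GS}. Layers that slow waves down are used as boundary conditions in computational wave propagation \cite{AC,PS}, where they are placed in physical space and combined with damping.

\subsection{Contributions of this work}

\begin{enumerate}[(i)]
\item On resolved scales, the error of $e^{tW_h}$ is bounded by a power of $h$ times a linear function of $t$ (Theorem~\ref{thm:main}). The hypotheses cover Axiom~A attractors, the Lorenz 63 attractor, and ergodic products of these with torus rotations.
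\item The model approximates the optimal forecast from an imprecise initial condition for polynomially long lead times (Corollary~\ref{cor:pred}).
\item For exponentially mixing flows, the discrete spectral measure of $W_h$ converges at a polynomial rate without further smoothing (Corollary~\ref{cor:spec}). Polynomial rates also hold for matrices built from one trajectory, in a single limit (Theorem~\ref{thm:data}).
\item Sharp Galerkin truncation does not have these properties (Proposition~\ref{prop:limits}). Thus the regularization proposed in \cite{DGS} can reduce the model size needed for a given spectral accuracy from exponential to polynomial.
\end{enumerate}

\subsection{Plan of the paper}

Section~\ref{sec:main} states the main results. Section~\ref{sec:layer} states the two theorems from which they follow. Section~\ref{sec:tools} collects tools, and Sections~\ref{sec:prooflayer} and~\ref{sec:proofmain} contain the proofs. Section~\ref{sec:data} treats data-driven approximation, Section~\ref{sec:ex} gives examples, and Section~\ref{sec:concl} concludes.

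\section{Main results}\label{sec:main}

\begin{Assumption}\label{A1}
$Y_1,\dots,Y_r$ are commuting $C^2$ vector fields on $\R^n$, bounded together with their first two derivatives. They generate an action $\Psi^\tau$, $\tau\in\R^r$, and $\Phi^t$ is the flow of $Y_1$. The probability measure $\mu$ has compact support $X$, is invariant under $\Psi$, and is ergodic for $\Phi$.
\end{Assumption}

The main case is $r=1$. The additional fields allow quasiperiodic factors. We fix $\beta\ge1$ with $\|D\Phi^t\|+\|D^2\Phi^t\|\le Ce^{\beta|t|}$.

\begin{Assumption}\label{A2}
At $\mu$-a.e.\ $x$ there is a measurable, $D\Phi^t$-invariant splitting
\[
\R^n=E^u(x)\oplus\spn\{Y_1(x),\dots,Y_r(x)\}\oplus E^s(x).
\]
There are $\lambda>0$ and a measurable function $L\ge1$ such that:
\begin{enumerate}[(i)]
\item For $t\ge0$, both $\|D\Phi^{-t}|_{E^u(x)}\|$ and $\|D\Phi^{t}|_{E^s(x)}\|$ are at most $L(x)e^{-\lambda t}$. If $v=v^u+\sum_i\tau_iY_i(x)+v^s$, then $|v^u|+|\tau|+|v^s|\le L(x)|v|$.
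\item $\int L^\gamma\,d\mu<\infty$ for some $\gamma>0$.
\item $\mu$ is an SRB measure: its conditional measures on unstable manifolds are absolutely continuous.
\end{enumerate}
\end{Assumption}

For $r=1$, condition (i) says that the only zero Lyapunov exponent is that of the flow direction. Condition (ii) is the only quantitative hypothesis.

\paragraph{Kernels and the compactified generator.} Fix $m>n+1$. For $0<h\le1$ define
\begin{equation}\label{eq:kernel}
\begin{gathered}
k(x,y)=\Big(1+\frac{|x-y|^2}{h^2}\Big)^{-m},\qquad d(x)=\int k(x,z)\,d\mu(z),\qquad P(x,z)=\frac{k(x,z)}{d(x)},\\
q(z)=\int P(x,z)\,d\mu(x),\qquad p(x,y)=\int\frac{P(x,z)P(y,z)}{q(z)}\,d\mu(z).
\end{gathered}
\end{equation}
This is the bistochastic normalization of \cite{CH}, also used in \cite{DGS}. The integral operator $K=K_h$ with kernel $p=p_h$ is self-adjoint and Markov, satisfies $0\le K\le1$, and maps $L^2(\mu)$ into smooth functions. Hence
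\[
W=W_h=KVK
\]
is a real, skew-adjoint Hilbert--Schmidt operator, with kernel
\begin{equation}\label{eq:w}
w(x,y)=\int p(x,z)\,Y_1(z)\cdot\nabla_zp(z,y)\,d\mu(z).
\end{equation}
We write $W_h=\int i\omega\,dE_h(\omega)$.

\paragraph{Notation.} Norms and inner products of functions are those of $L^2(\mu)$ unless marked otherwise. The observables resolved at scale $\delta$ are
\[
\cF_\delta=\{F:\R^n\to\R\ :\ |F|\le1,\ \Lip F\le1/\delta\}.
\]
Constants $C,c>0$ depend only on the system and on $m$, and may change from line to line.

\begin{theorem}[Main theorem]\label{thm:main}
Under Assumptions~\ref{A1} and~\ref{A2} there are $C,c>0$ such that, for all $0<h\le\delta\le1$, $f\in\cF_1$, $g\in\cF_\delta$ and $t\ge0$,
\[
\big|\langle g,(e^{tW_h}-U^t)f\rangle\big|\le C(1+t)\,(h/\delta)^c .
\]
The same bound holds with $W_h$ replaced by the advection--diffusion operator $V-(1-K_h^2)$.
\end{theorem}

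In particular, for fixed $f$ and $g$ the error is $O(h^{c/2})$ up to time $h^{-c/2}$.

Suppose that the initial state $y$ is known only through a reading $x$, with joint law $p_\delta(x,y)\,d\mu(x)\,d\mu(y)$. The best mean-square forecast of $f(\Phi^ty)$ is then $K_\delta U^tf(x)$.

\begin{cor}[Prediction]\label{cor:pred}
In the setting of Theorem~\ref{thm:main},
\[
\|K_\delta e^{tW_h}f-K_\delta U^tf\|_{L^1(\mu)}\le C(1+t)(h/\delta)^c .
\]
\end{cor}

For the spectral statement we add exponential mixing:
\begin{equation}\label{eq:mix}
\Big|\langle g,U^tf\rangle-\int g\,d\mu\int f\,d\mu\Big|\le Ce^{-ct},\qquad f,g\in\cF_1,\quad t\ge0 .
\end{equation}

\begin{cor}[Spectral convergence]\label{cor:spec}
Let Assumptions~\ref{A1}, \ref{A2} and \eqref{eq:mix} hold. There are $C,c>0$ such that, for all $f,g\in\cF_1$ and all intervals $I\subset\R$,
\[
\big|\langle g,(E_h(I)-E(I))f\rangle\big|\le Ch^c .
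\]
If $\int f\,d\mu=0$ and $I=[\omega,\omega+h^{c/2}]$, then, uniformly in $\omega$,
\[
\frac{\langle g,E_h(I)f\rangle}{|I|}=\frac1{2\pi}\int_\R e^{-i\omega t}\langle g,U^tf\rangle\,dt+O(h^{c/2}).
\]
\end{cor}

\begin{rk*}
As a functional of $g$, the last integral is the generalized eigenfunction of $V$ generated by $f$ at frequency $\omega$. So sums of eigenfunctions of $W_h$ over polynomially narrow bands converge to generalized Koopman eigenfunctions.
\end{rk*}

\section{Absorbing layers for the generator}\label{sec:layer}

Formally, $s-W=K(sK^{-2}-V)K$. For $\Real s>0$, the term $sK^{-2}$ strongly damps rough functions. The resolvent of the unitary model is thus governed by a dissipative equation with a large complex viscosity.

To make this precise, let $0<\kappa\le1$ and $\Real\alpha>0$, and set
\begin{equation}\label{eq:Z}
J=\kappa+(1-\kappa)K^2,\qquad Q=J^{-1},\qquad Z=\alpha(1-K^2Q)=\alpha\kappa Q(1-K^2).
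\end{equation}
We have $K^2\le J$ and $1\le Q\le1/\kappa$. Therefore $S(t)=e^{t(V-Z)}$ is a contraction semigroup. If $\alpha=s(1-\kappa)/\kappa$, then $s+Z=sQ$, and so
\begin{equation}\label{eq:laplace}
(sQ-V)^{-1}=\int_0^\infty e^{-st}S(t)\,dt .
\end{equation}

\begin{theorem}[Reduction to a dissipative equation]\label{thm:red}
Let Assumption~\ref{A1} hold. If $\eta=\Real s\in(0,1]$, $\kappa\le1/2$, $h\le\delta\le1$ and $f,g\in\cF_\delta$, then
\[
\big|\langle g,[(s-W)^{-1}-(sQ-V)^{-1}]f\rangle\big|\le C(1+|s|)\,\eta^{-3}\big(\sqrt\kappa+h/\delta\big).
\]
\end{theorem}

\begin{theorem}[Absence of echoes]\label{thm:echo}
Under Assumptions~\ref{A1} and~\ref{A2} there are $B,C\ge1$ with the following property. Suppose that
\[
M\ge1,\qquad M^Bh\le\delta\le1,\qquad 1/M\le\kappa\le1,\qquad 1\le\Real\alpha\le|\alpha|\le M .
\]
Then $|\langle g,(S(t)-U^t)f\rangle|\le C/M$ for all $f,g\in\cF_\delta$ and $0\le t\le M$.
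\end{theorem}

\begin{rk*}
The kernel nearly commutes with short translations along unstable manifolds, because $\mu$ is smooth in those directions. It therefore cannot undo oscillation along them, however strongly it scatters in the fractal directions. The flow then shortens the oscillation until it is absorbed.

The commutation fails on a small set. For complex $\alpha$ the semigroup is not Markov, so we must also prove that the solution does not concentrate on that set.
\end{rk*}

\section{Results from kernel theory and smooth ergodic theory}\label{sec:tools}

\subsection{Kernel estimates}

Write $U_\tau F=F\circ\Psi^\tau$. The next lemma requires no regularity of $\mu$.

\begin{lemma}\label{lem:kernel}
Under Assumption~\ref{A1}:
\begin{enumerate}[(i)]
\item $|\nabla_x\log p(x,y)|\le2m/h$, and $p(x,y)\le C(1+|x-x'|/h)^{4m}p(x',y)$ for all $x,x',y\in\R^n$.
\item $q\le C$, and $\iint P(x,z)|x-z|\,d\mu(x)\,d\mu(z)\le Ch$.
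\item For bounded Lipschitz $\chi$, $\|[\chi,K]\|\le Ch\Lip\chi$ and $\|(1-K)\chi\|\le Ch\Lip\chi$.
\item $\|[U_\tau,K]\|\le C|\tau|$, and $\|[V,K]\|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality $1+|a+b|^2\le2(1+|a|^2)(1+|b|^2)$ gives $k(x,z)\ge2^{-m}k(x,x')k(x',z)$. Hence
\begin{equation}\label{eq:peetre}
d(x)\ge2^{-m}k(x,x')d(x'),\qquad P(x,z)\le4^mk(x,x')^{-2}P(x',z).
\end{equation}
Also $|\nabla_x\log k|\le m/h$, so $|\nabla_x\log P|\le2m/h$. Since $p(\cdot,y)$ is a positive mixture of the functions $P(\cdot,z)$, Claim~(i) follows.

Tile $\R^n$ by cubes $\square_i$, $i\in\mathbb Z^n$, of side $h$. Put $\mu_i=\mu(\square_i)$ and $\langle i\rangle=1+|i|$. For $y\in\square_j$ we have $d(y)\ge c\mu_j$. Thus $\int_{\square_j}P(y,z)\,d\mu(y)\le C\langle i-j\rangle^{-2m}$ for $z\in\square_i$. Summing over $j$, with the weights $1$ and $Ch\langle i-j\rangle$, proves Claim~(ii).

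Next, $K=A^*A$, where $A$ is the contraction with kernel $A(z,y)=P(y,z)q(z)^{-1/2}$. Let $z\in\square_i$ and $y\in\square_j$, with $\mu_i\mu_j>0$. By \eqref{eq:peetre},
\[
q(z)\ge c\mu_i/d(z),\qquad d(y)^2\ge c\mu_j\,k(y,z)\,d(z).
\]
Therefore $A(z,y)^2\le Ck(y,z)/(\mu_i\mu_j)$. The $(i,j)$ block of $[\chi,A]$ thus has Hilbert--Schmidt norm at most $Ch\langle i-j\rangle^{1-m}\Lip\chi$. This is summable in $i-j$, which proves the first part of Claim~(iii). The second part follows from $(1-K)\chi=[\chi,K]1$.

Finally, $\Psi^\tau$ changes distances, and hence $k$, by a factor between $e^{-C|\tau|}$ and $e^{C|\tau|}$. Since $\mu$ is invariant, the same holds for $d,P,q,p$. So the kernel of $U_\tau KU_\tau^{-1}-K$ is bounded in absolute value by $C|\tau|p$ when $|\tau|\le1$. This proves the first part of Claim~(iv), and differentiation at $\tau=0$ proves the second.
\end{proof}

The normalization \eqref{eq:kernel} makes sense on any probability space, and it is stable in $L^1$.

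\begin{lemma}\label{lem:stable}
Let $k,k'$ be bounded, positive, symmetric kernels on a probability space $(\Omega,\pi)$, with normalizations $(P,p)$ and $(P',p')$. If $|k-k'|\le\epsilon k$ on a set $\cG\subset\Omega^2$, then
\[
\|p-p'\|_{L^1(\pi\otimes\pi)}\le6\epsilon+6\int_{\cG^c}(P+P')\,d(\pi\otimes\pi).
\]
\end{lemma}

\begin{proof}
With the first variable fixed, $\int|P-P'|\le2\int|k-k'|/\max(d,d')$. Hence $\|P-P'\|_1\le2\epsilon+2\int_{\cG^c}(P+P')$.

In $P(x,z)P(y,z)/q(z)$, replacing $P(x,z)$ by $P'(x,z)$ costs $\|P-P'\|_1$ in $L^1(\pi^{\otimes3})$. Then replacing $P(y,z)/q(z)$ by $P'(y,z)/q'(z)$ costs at most $\|q-q'\|_1+\|P-P'\|_1\le2\|P-P'\|_1$.
\end{proof}

\subsection{Pesin sets and unstable couplings}

Let $\Pi(x)$ be the orthogonal projection onto $E^u(x)$, and let $W^u(x)$ be the unstable manifold of $x$. We use two facts from \cite[Sections~3 and~6]{LY}.

First, there is a measurable partition $\cP$ such that, for a.e.\ $x$, the atom $\cP(x)$ lies in $W^u(x)$ and contains a neighborhood of $x$ in $W^u(x)$. Second, the conditional measures of an SRB measure on any such partition have densities proportional to $\varrho$ with respect to leaf volume, where
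\begin{equation}\label{eq:density}
\frac{\varrho(y)}{\varrho(z)}=\prod_{j\ge1}\frac{J^u(\Phi^{-j}z)}{J^u(\Phi^{-j}y)}
\end{equation}
and $J^u$ is the Jacobian of $\Phi^1$ along the leaves.

The next lemma is standard Pesin theory, with the constants tracked.

\begin{lemma}\label{lem:pesin}
Under Assumptions~\ref{A1} and~\ref{A2} there are $\theta\in(0,1]$ and sets $\Lambda_R$, $R\ge1$, with $\mu(\Lambda_R^c)\le CR^{-c}$, such that for $x,y\in\Lambda_R$:
\begin{enumerate}[(i)]
\item $L(x)\le R$ and $\|\Pi(x)-\Pi(y)\|\le R|x-y|^\theta$.
\item The intrinsic ball $D(x)\subset W^u(x)$ of radius $1/R$ about $x$ is relatively compact in $W^u(x)$. On $D(x)$, with respect to Euclidean distance, the tangent projection and $\log\varrho$ are $R$-Lipschitz, and $\Phi^{-t}$ is $Re^{-\lambda t/3}$-Lipschitz for $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ small relative to $\lambda$. Put $x_j=\Phi^{-j}x$ and $L_*(x)=\sup_{j\ge0}e^{-\epsilon j}L(x_j)$. Then $\int L_*^\gamma\le\sum_je^{-\epsilon\gamma j}\int L^\gamma<\infty$. It therefore suffices to prove all bounds with constants polynomial in $L_*$, and to take $\Lambda_R=\{L_*\le cR^c\}$.

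Let $E^{cs}=\spn\{Y_i\}\oplus E^s$. Since the $Y_i$ are invariant and bounded, $\|D\Phi^t|_{E^{cs}(x)}\|\le CL(x)^2$ for $t\ge0$.

For Claim~(i) we use Brin's argument; see \cite[Section~5.3]{BP}. Suppose $L_*(x),L_*(y)\le l$. Write a unit vector $u\in E^u(x)$ as $u'+e$, with $u'\in E^u(y)$ and $e\in E^{cs}(y)$. For every $j\ge0$,
\[
|e|\le Cl^2e^{2\epsilon j}\,|D\Phi^{-j}(y)(u-u')|\le Cl^4e^{2\epsilon j}\big(e^{-\lambda j}+e^{\beta j}|x-y|\big).
\]
Choosing $j$ to balance the two terms gives $\dist(u,E^u(y))\le Cl^4|x-y|^\theta$. Exchanging $x$ and $y$ completes the proof of Claim~(i).

For Claim~(ii), use at $x_j$ the Lyapunov norm
\[
|v|'=\max\Big\{\sum_{i\ge0}e^{\lambda i/2}|D\Phi^{-i}v^u|,\ \sum_{i\ge0}e^{-\lambda i/4}|D\Phi^{i}v^{cs}|\Big\}.
\]
It satisfies $|v|/2\le|v|'\le CL(x_j)^2|v|$. Use the charts $z\mapsto x_j+r_jz$, where $r_j=c_0(L_*(x)e^{\epsilon j})^{-2}$. In these charts, the linear part of $\Phi^1$ expands $E^u$ by at least $e^{\lambda/2-2\epsilon}$ and has norm at most $e^{\lambda/4}$ on $E^{cs}$. The second derivative of $\Phi^1$ is at most $Cc_0$.

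For small $c_0$ the Hadamard--Perron theorem applies with uniform constants \cite[Chapter~7]{BP}. It represents the local unstable manifolds as graphs over the unit balls of $E^u(x_j)$. These graphs have slope at most $1$ and uniformly Lipschitz derivative, and $\Phi^{-1}$ maps each into the next with Lipschitz constant at most $e^{-\lambda/3}$.

In Euclidean coordinates, the zeroth graph contains an intrinsic ball of radius $cL_*^{-C}$, and $\Phi^{-j}$ is $CL_*^Ce^{-\lambda j/3}$-Lipschitz on it. On the $j$th graph, the tangent projection and $\log J^u$ are $C(L_*e^{\epsilon j})^C$-Lipschitz. The exponents do not depend on $\epsilon$. For small $\epsilon$, summing the logarithm of \eqref{eq:density} gives $\Lip\log\varrho\le CL_*^C$.
\end{proof}

A \emph{coupling} will mean a probability measure on $X\times X$ whose two marginals equal $\mu$. The SRB property enters the proof only through the following lemma.

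\begin{lemma}\label{lem:coupling}
Let $\Theta(x,\Pi)\in\ran\Pi$ be a function of a point $x\in\R^n$ and an orthogonal projection $\Pi$, with $|\Theta|\le1$ and $\Lip\Theta\le b$, where $b\ge1$. Put $v(x)=\ell\,\Theta(x,\Pi(x))$, and suppose $\ell bR\le1/10$. Then there are a coupling $\pi$ and a set $\Omega_0$, with $\pi(\Omega_0^c)\le C(R^{-c}+\ell bR)$, such that every $(x,x')\in\Omega_0$ satisfies:
\begin{enumerate}[(i)]
\item $x\in\Lambda_R$, and $x'$ lies on $W^u(x)$ at intrinsic distance at most $\ell$ from $x$;
\item $|x'-x-v(x)|\le C\ell^2bR$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each unstable manifold, $v$ defines a locally Lipschitz tangent vector field. Its time-one map $\sigma$ is injective where defined. For $x\in\Lambda_R$, the field has Lipschitz constant at most $2\ell bR$ on $D(x)$. So $\sigma$ is defined near $x$, is $e^{2\ell bR}$-bi-Lipschitz there, and $x'=\sigma x$ satisfies (i) and (ii). By Lemma~\ref{lem:pesin}(ii), the Jacobian of $\sigma$ with respect to $\varrho$ times leaf volume is at least $e^{-C\ell bR}$ near $x$.

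Let $\Lambda^j$ be the set of $x\in\Lambda_R$ such that $D(x)$ lies in one atom of $\Phi^j\cP$. Disintegration over this partition gives $\sigma_*(\mu|_{\Lambda^j})\le e^{C\ell bR}\mu$. The discs $\Phi^{-j}D(x)$ shrink uniformly, while the law of the inradius of $\cP$ at $\Phi^{-j}x$ does not depend on $j$. Hence $\mu(\Lambda_R\setminus\Lambda^j)\to0$, and $\sigma_*(\mu|_{\Lambda_R})\le e^{C\ell bR}\mu$.

Both marginals of $e^{-C\ell bR}(\mathrm{id},\sigma)_*(\mu|_{\Lambda_R})$ are therefore at most $\mu$. Adding the normalized product of the two deficits gives $\pi$. Take $\Omega_0$ to be the graph of $\sigma$ over $\Lambda_R$.
\end{proof}

\section{Proof of Theorems~\ref{thm:red} and~\ref{thm:echo}}\label{sec:prooflayer}

\paragraph{Proof of Theorem~\ref{thm:red}.} Put $y=(sQ-V)^{-1}f$ and $z=Qy$. Then $z=\kappa^{-1}(y-(1-\kappa)K^2z)$ lies in the domain of $V$, and
\begin{equation}\label{eq:z}
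sz-VJz=f .
\end{equation}
Pair \eqref{eq:z} with $y$ and take real parts. This gives $\eta\langle y,Qy\rangle\le\|y\|\le\langle y,Qy\rangle^{1/2}$. Hence
\[
\|Kz\|^2\le\langle z,Jz\rangle=\langle y,Qy\rangle\le\eta^{-2}.
\]
Next pair \eqref{eq:z} with $z$. By skew-adjointness, $\Real\langle z,VJz\rangle=(1-\kappa)\Real\langle z,[V,K]Kz\rangle$. Lemma~\ref{lem:kernel}(iv) gives $\eta\|z\|\le1+C\|Kz\|$, so $\|z\|\le C\eta^{-2}$.

Now $JVz=sz-f-[V,J]z$ and $\|KQ\|\le\kappa^{-1/2}$. Therefore $\|KVz\|\le C\kappa^{-1/2}(1+|s|)\eta^{-2}$. From \eqref{eq:z},
\[
(s-W)Kz=Kf+\kappa KV(1-K^2)z .
\]
The last term has norm at most $\kappa(\|KVz\|+C\|z\|)$. Since $\|f-Kf\|\le Ch/\delta$ and $\|(s-W)^{-1}\|\le1/\eta$,
\[
\|(s-W)^{-1}f-Kz\|\le C(1+|s|)\eta^{-3}(\sqrt\kappa+h/\delta).
\]
Finally, $|\langle g,Kz-y\rangle|\le\|(K-J)g\|\,\|z\|\le3\|(1-K)g\|\,\|z\|\le C\eta^{-2}h/\delta$. \qed

\medskip
The rest of this section proves Theorem~\ref{thm:echo}. We may assume that $M$ is large.

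\paragraph{Choice of scales.} Set
\[
R=M^{a_1},\quad T=\frac4\lambda\log R,\quad \rho=M^{a_2}h,\quad \ell=R^4\rho,\quad T_1=a_3\log M,\quad T_2=T_1+2\log M .
\]
The positive constants $a_1,a_2,a_3$ are chosen in this order so that
\begin{equation}\label{eq:scales}
\mu(\Lambda_R^c)\le M^{-4},\qquad Me^{\beta T}\frac h\rho\le M^{-2},\qquad M^{2\beta}e^{-\lambda T_1/2}\frac\ell h\le M^{-4}.
\end{equation}
Exponents written $O(1)$ may depend on these constants, but not on $B$. A quantity is \emph{negligible} if it is bounded by $M^{O(1)}(h/\delta)^c$, with $c>0$ independent of $B$. Since $\delta\le1$, this includes bounds of the form $M^{O(1)}h^c$. Finitely many such bounds occur below. We choose $B$ last, so that each of them is at most $M^{-4}$. In particular, $\ell/\delta$, $\ell/\sqrt h$ and $R\ell$ are negligible.

By \eqref{eq:Z} and Lemma~\ref{lem:kernel}(iii), $\|ZF\|+\|Z^*F\|\le CMh\Lip F$. Duhamel's formula then gives
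\begin{equation}\label{eq:smooth}
\|(S(t)-U^t)F\|+\|(S(t)^*-U^{-t})F\|\le CMe^{\beta t}h\Lip F .
\end{equation}

\paragraph{Non-concentration.} Put $K(t)=U^{-t}KU^t$, and define $Q(t)$ and $Z(t)$ likewise. The kernel of $K(t)$ is
\[
p^t(x,y)=p(\Phi^{-t}x,\Phi^{-t}y).
\]
The operators $\Gamma(t)=U^{-t}S(t)$ solve $\Gamma'=-Z(t)\Gamma$, and the propagators of this equation are contractions. Every solution $u(t)=\Gamma(t)u(0)$ satisfies
\begin{equation}\label{eq:duhamel}
u(t)=e^{-\alpha(t-t_0)}u(t_0)+\alpha\int_{t_0}^te^{-\alpha(t-t')}K(t')^2Q(t')u(t')\,dt' .
\end{equation}
We also use the following identities, valid for any bounded $A$, and their conjugates by $U^t$:
\begin{equation}\label{eq:alg}
\kappa Q=1-(1-\kappa)K^2Q,\qquad [A,Q]=-(1-\kappa)Q[A,K^2]Q,\qquad [A,Z]=-\alpha\kappa Q[A,K^2]Q .
\end{equation}

A vector $u\in L^2(\mu)$, depending on the parameters, will be called \emph{diffuse} if
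\[
\int\phi|u|^2\,d\mu\le M^{O(1)}\Big(\int\phi\,d\mu\Big)^{1/(8m)}\quad\text{for all measurable }0\le\phi\le1 .
\]

\begin{lemma}\label{lem:diffuse}
Let $|H|\le1$ and $u(t)=\Gamma(t)H$. Then $u(t)$, $Q(t)u(t)$ and $K(t)Q(t)u(t)$ are diffuse, uniformly in $H$ and in $0\le t\le T_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kernel}(iii), $\|[\chi,K(t)]\|=\|[\chi\circ\Phi^t,K]\|\le M^{O(1)}h\Lip\chi$. By \eqref{eq:alg} and Duhamel's formula, the same bound holds for the commutators of $\chi$ with $Q(t)$, $Z(t)$ and $\Gamma(t)$. Let $z$ be $Q(t)u(t)$ or $K(t)Q(t)u(t)$. Commuting $\chi$ through these operators to $H$ gives
\begin{equation}\label{eq:local}
\|\chi z\|\le M^{O(1)}\big(\|\chi\|+h\Lip\chi\big)
\end{equation}
for every bounded Lipschitz $\chi$. Here $\|\chi\|$ is the $L^2(\mu)$ norm.

We show that \eqref{eq:local} makes $K(t)z$ diffuse. Let $\iota=\int\phi\,d\mu>0$ and $\bar\phi=K(t)\phi$. The function $\bar\phi$ is defined on all of $\R^n$, takes values in $[0,1]$, and has integral $\iota$. Put
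\[
\Sigma=\{\bar\phi>\iota^{1/2}\},\qquad \chi=\big(1-\iota^{1/(16m)}\dist(\cdot,\Sigma)/h\big)_+ .
\]
By Lemma~\ref{lem:kernel}(i), $\bar\phi\ge M^{-O(1)}\iota^{3/4}$ wherever $\chi>0$. Hence $\|\chi\|^2\le M^{O(1)}\iota^{1/4}$. Jensen's inequality and \eqref{eq:local} give
\[
\int\phi|K(t)z|^2\,d\mu\le\int\bar\phi|z|^2\,d\mu\le\iota^{1/2}\|z\|^2+\|\chi z\|^2\le M^{O(1)}\iota^{1/(8m)} .
\]

Thus $K(t)Q(t)u(t)$ and $K(t)^2Q(t)u(t)$ are diffuse. Since $H$ is bounded, \eqref{eq:duhamel} with $t_0=0$ and Minkowski's inequality show that $u(t)$ is diffuse. The first identity in \eqref{eq:alg} gives the claim for $Q(t)u(t)$.
\end{proof}

\paragraph{Absorption of unstable oscillations.} Fix $\xi\in\R^n$ with $|\xi|\le1$. Let $\chi_0(a)=\min\{1,(2-a)_+\}$, and define
\[
\Theta(x,\Pi)=\chi_0\big(e^{\lambda T_1/2}\|D\Phi^{-T_1}(x)\Pi\|\big)\,\Pi\xi .
\]
Then $\Lip\Theta\le M^{O(1)}$. Apply Lemma~\ref{lem:coupling} with the Pesin level $R_*=h^{-\theta/4}$ in place of $R$. We obtain a coupling $\pi$ and a set $\Omega_0$ such that $\pi(\Omega_0^c)$ is negligible and
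\begin{equation}\label{eq:disp}
|x'-x-v(x)|\le M^{O(1)}h^{7/4}\quad\text{on }\Omega_0 .
\end{equation}
Since $e^{\lambda T_1/2}\ge R$ by \eqref{eq:scales}, the definition of $\Theta$ gives
\begin{equation}\label{eq:v}
v=\ell\,\Pi\xi\ \text{ on }\Lambda_R,\qquad |D\Phi^{-T_1}v|\le2\ell e^{-\lambda T_1/2}\ \text{ a.e.}
\end{equation}
Let $\cT F(x)=\mathbb E_\pi[F(x')\mid x]$. This is a contraction of $L^2(\mu)$ and of $L^\infty(\mu)$. All estimates below are uniform in $\xi$.

\begin{lemma}\label{lem:comm}
Let $u$ be diffuse and $0\le t\le T_2$.
\begin{enumerate}[(i)]
\item $\|[\cT,K(t)]u\|$ is negligible.
\item If $t\ge T_1$, then $\|K(t)(1-\cT)u\|$ is at most $CM^{-4}\|u\|$ plus a negligible term.
\end{enumerate}
\end{lemma}

\begin{proof}
On $(X\times X,\pi)$, with points $(x,x')$ and $(y,y')$, consider the two kernels
\[
k(\Phi^{-t}x,\Phi^{-t}y)\qquad\text{and}\qquad k(\Phi^{-t}x',\Phi^{-t}y').
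\]
Both marginals of $\pi$ are $\mu$, so their normalizations are $p^t(x,y)$ and $p^t(x',y')$. Let $\cG$ be the set where both points lie in $\Omega_0$ and $|x-y|\le\sqrt h$.

On $\cG$, Lemma~\ref{lem:pesin}(i) gives $\|\Pi(x)-\Pi(y)\|\le h^{\theta/4}$. By \eqref{eq:disp}, the displacements $x'-x$ and $y'-y$ differ by at most $M^{O(1)}h^{1+\theta/4}$. Both have length at most $\ell$, so Taylor's formula gives
\[
|(\Phi^{-t}x'-\Phi^{-t}y')-(\Phi^{-t}x-\Phi^{-t}y)|\le M^{O(1)}h^{1+\theta/4}.
\]
As $|\nabla\log k|\le m/h$, the relative difference of the two kernels is negligible on $\cG$.

Now consider $\cG^c$. By the bound $q\le C$, the pairs with a point outside $\Omega_0$ contribute at most $C\pi(\Omega_0^c)$ to $\int_{\cG^c}(P+P')$. For the remaining pairs, both $|x-y|$ and $|x'-y'|$ exceed $\sqrt h/2$. By Lemma~\ref{lem:kernel}(ii) they contribute at most $Ce^{\beta t}\sqrt h$. Lemma~\ref{lem:stable} therefore shows that
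\[
\Delta=|p^t(x',y')-p^t(x,y)|
\]
has negligible norm in $L^1(\pi\otimes\pi)$. Its integral in either variable is at most $2$. We have
\[
[\cT,K(t)]u(x)=\mathbb E_\pi\Big[\int\big(p^t(x',y')-p^t(x,y)\big)u(y')\,d\pi(y,y')\ \Big|\ x\Big].
\]
By Cauchy--Schwarz, the squared norm of this function is at most
\[
2\iint\Delta\,|u(y')|^2\,d\pi\,d\pi=4\int\phi|u|^2\,d\mu ,
\]
where $0\le\phi\le1$ and $\int\phi\,d\mu=\|\Delta\|_1/2$. Since $u$ is diffuse, Claim~(i) follows.

For Claim~(ii), write
\[
K(t)(1-\cT)u(x)=\int\big(p^t(x,y')-p^t(x,y)\big)u(y')\,d\pi(y,y').
\]
For $(y,y')\in\Omega_0$ and $T_1\le t\le T_2$, the bounds \eqref{eq:disp}, \eqref{eq:v} and \eqref{eq:scales} give
\[
|\Phi^{-t}y'-\Phi^{-t}y|\le CM^{2\beta}\ell e^{-\lambda T_1/2}+M^{O(1)}h^{7/4}\le CM^{-4}h .
\]
By Lemma~\ref{lem:kernel}(i), the integrand on $\Omega_0$ is at most $CM^{-4}p^t(x,y')|u(y')|$. This part has norm at most $CM^{-4}\|u\|$. The part from $\Omega_0^c$ has norm at most $2(\int_{\Omega_0^c}|u(y')|^2\,d\pi)^{1/2}$, which is negligible because $u$ is diffuse.
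\end{proof}

\begin{prop}\label{prop:absorb}
If $|H|\le1$, then $\|S(t)(1-\cT)H\|\le CM^{-2}$ for all $t\ge T_2$.
\end{prop}

\begin{proof}
Let $u(t)=\Gamma(t)H$ and $u_1(t)=\Gamma(t)(1-\cT)H$. The difference $e=u_1-(1-\cT)u$ solves
\[
e'=-Z(t)e-[\cT,Z(t)]u,\qquad e(0)=0 .
\]
By \eqref{eq:alg}, omitting the argument $t$,
\[
[\cT,Z]u=-\alpha\kappa Q\big(K[\cT,K]\,Qu+[\cT,K]\,KQu\big).
\]
Lemmas~\ref{lem:diffuse} and~\ref{lem:comm}(i) show that this is negligible on $[0,T_2]$. Hence so is $\|e(t)\|$. Lemma~\ref{lem:comm}(ii) now gives $\|K(t)u_1(t)\|\le CM^{-4}$ on $[T_1,T_2]$.

Apply \eqref{eq:duhamel} to $u_1$ with $t_0=T_1$. Using $\Real\alpha\ge1$ and $|\alpha|\,\|KQ\|\le M^2$, we get
\[
\|u_1(T_2)\|\le2M^{-2}+M^2\sup_{T_1\le t\le T_2}\|K(t)u_1(t)\|\le CM^{-2}.
\]
Since $S$ is a contraction semigroup, the claim follows.
\end{proof}

\paragraph{One coarse-graining step.} For the given $g\in\cF_\delta$, define the seminorm
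\[
\sn{F}=\sup_{0\le t\le M}\big(|\langle g,S(t)F\rangle|+|\langle g,U^tF\rangle|\big)\le2\|F\| .
\]
We claim that, for $|H|\le1$ and $\tau\in[0,\ell]^r$,
\begin{equation}\label{eq:invisible}
\sn{(1-\cT)H}\le CM^{-2},\qquad \sn{(1-U_\tau)H}\le CM^{-2}.
\end{equation}

For the first bound, note that
\[
\langle g,U^t(1-\cT)H\rangle=\int\big(g(\Phi^{-t}x')-g(\Phi^{-t}x)\big)H(x')\,d\pi .
\]
If $(x,x')\in\Omega_0$ and $x\in\Lambda_R$, the integrand is at most $R\ell/\delta$ for every $t\ge0$, by Lemma~\ref{lem:pesin}(ii). The remaining set has measure $O(M^{-4})$. This treats $U^t$. For $S(t)$ with $t\le T_2$, \eqref{eq:smooth} shows that $S(t)^*g-U^{-t}g$ is negligible. For $t\ge T_2$, use Proposition~\ref{prop:absorb}.

For the second bound, $U_\tau$ commutes with $U^t$. By Lemma~\ref{lem:kernel}(iv) and \eqref{eq:alg}, $\|[U_\tau,S(t)]\|\le t\|[U_\tau,Z]\|\le M^{O(1)}\ell$. Also $\|(1-U_{-\tau})g\|\le C\ell/\delta$. Both quantities are negligible, and \eqref{eq:invisible} is proved.

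\begin{prop}\label{prop:step}
For every $G\in\cF_\rho$ there is $G'\in\cF_\rho$ with $\sn{U^TG-G'}\le CM^{-2}$.
\end{prop}

\begin{proof}
Average first along the neutral directions and then along the unstable ones:
\[
H=\ell^{-r}\int_{[0,\ell]^r}G\circ\Psi^\tau\circ\Phi^T\,d\tau,\qquad \bar H(x)=\mathbb E_\xi\,H(x+\ell\,\Pi(x)\xi),
\]
where $\xi$ is uniform in the unit ball of $\R^n$. The function $H$ is defined on $\R^n$. It satisfies $|H|\le1$, $\Lip H\le Ce^{\beta T}/\rho\le C/h$, and $|H\circ\Psi^\tau-H|\le C|\tau|/\ell$.

For each $\xi$, \eqref{eq:disp} and \eqref{eq:v} give $\|\cT H-H(\cdot+\ell\,\Pi\xi)\|\le CM^{-2}$. Averaging \eqref{eq:invisible} over $\tau$ and $\xi$ therefore gives
\begin{equation}\label{eq:Hbar}
\sn{U^TG-\bar H}\le CM^{-2}.
\end{equation}

We next show that the averaging restores regularity in every direction:
\begin{equation}\label{eq:lip}
|\bar H(x)-\bar H(y)|\le|x-y|/\rho+M^{-2},\qquad x,y\in\Lambda_R .
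\end{equation}
We may assume $a=|x-y|\le2\rho$. Write $y-x=v^u+\sum_i\tau_iY_i(x)+v^s$, so that $|v^u|+|\tau|+|v^s|\le Ra\le\ell$. Put $z=x+v^u+\ell\,\Pi(x)\xi$. Then
\[
y+\ell\,\Pi(y)\xi=\Psi^\tau(z+v^s)+O(\ell^2+\ell R\rho^\theta),
\]
and the error term changes $H$ negligibly. We remove the three components in turn.

\emph{Neutral component.} Replacing $\Psi^\tau(z+v^s)$ by $z+v^s$ changes $H$ by at most $CRa/\ell$.

\emph{Stable component.} Since $|z-x|\le2\ell$,
\[
|\Phi^T(z+v^s)-\Phi^Tz|\le Re^{-\lambda T}|v^s|+Ce^{\beta T}\ell^2 .
\]
So replacing $z+v^s$ by $z$ changes $H$ by at most $CR^2e^{-\lambda T}a/\rho$ plus a negligible term.

\emph{Unstable component.} We have $z=x+\ell\,\Pi(x)(\xi+v^u/\ell)$. Shifting the unit ball gives $|\mathbb E_\xi H(z)-\bar H(x)|\le CRa/\ell$.

Since $\ell/\rho=e^{\lambda T}=R^4$, the total is at most $CR^{-2}a/\rho$ plus a negligible term. This proves \eqref{eq:lip} for large $M$. Now define
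\[
G'(x)=\min\Big\{1,\ \inf_{y\in\Lambda_R}\big(\bar H(y)+|x-y|/\rho\big)\Big\}.
\]
Then $G'\in\cF_\rho$, and $|G'-\bar H|\le M^{-2}$ on $\Lambda_R$ by \eqref{eq:lip}. Thus $\|G'-\bar H\|\le3M^{-2}$. Together with \eqref{eq:Hbar}, this proves the proposition.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:echo}.} Put $G_0=f\in\cF_\rho$, and let $G_{i+1}=G_i'$ be given by Proposition~\ref{prop:step}. By \eqref{eq:smooth} and \eqref{eq:scales},
\[
\|(S(t')-U^{t'})G_i\|\le CM^{-2},\qquad 0\le t'\le T .
\]
Write $t=jT+t'$, with $0\le t'<T$ and $j\le M$. Then
\[
S(t)f-S(t')G_j=\sum_{i<j}S\big(t-(i+1)T\big)\big(S(T)G_i-G_{i+1}\big).
\]
Each term has inner product $O(M^{-2})$ with $g$. The same identity and bound hold with $U$ in place of $S$. Hence $\langle g,S(t)f\rangle$ and $\langle g,U^tf\rangle$ are both within $C/M$ of $\langle g,U^{t'}G_j\rangle$. \qed

\section{Proof of Theorem~\ref{thm:main} and Corollaries~\ref{cor:pred}, \ref{cor:spec}}\label{sec:proofmain}

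\paragraph{Proof of Theorem~\ref{thm:main}.} Let $M=(\delta/h)^{1/B}$. The advection--diffusion operator corresponds to $\kappa=\alpha=1$. For it, Theorem~\ref{thm:echo} bounds the error by $C/M$ when $t\le M$. For $t>M$ the error is at most $2\le2t/M$.

For $W$, put $\eta=M^{-1/24}$ and $\kappa=\eta^{20}$. We may assume $\eta\le1/2$. Let
\[
\mathcal E(t)=\langle g,(e^{tW}-U^t)f\rangle,\qquad \hat{\mathcal E}(s)=\int_0^\infty e^{-st}\mathcal E(t)\,dt,\qquad s=\eta+i\omega .
\]
If $|\omega|\le\eta^{-3}$, then $\alpha=s(1-\kappa)/\kappa$ satisfies $1\le\Real\alpha\le|\alpha|\le M$. Theorem~\ref{thm:red}, formula \eqref{eq:laplace} and Theorem~\ref{thm:echo} give
\[
|\hat{\mathcal E}(s)|\le C\eta^{-6}(\eta^{10}+M^{-1})+\frac{C}{\eta M}+\frac2\eta e^{-\eta M}\le C\eta^4 .
\]

For large $\omega$ we use the regularity of $f$. We have $\|Vf\|\le C$, and $\|Wf\|\le C$ by Lemma~\ref{lem:kernel}(iv). So $|\mathcal E'|\le C$. Since $\mathcal E(0)=0$, the Laplace transform of $\mathcal E'$ is $s\hat{\mathcal E}$. Plancherel's theorem gives $\int|s\hat{\mathcal E}|^2\,d\omega\le C/\eta$. By Cauchy--Schwarz, $\int_{|\omega|>\eta^{-3}}|\hat{\mathcal E}|\,d\omega\le C\eta$.

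Thus $\int_\R|\hat{\mathcal E}|\,d\omega\le C\eta$. Fourier inversion gives $|\mathcal E(t)|\le C\eta$ for $t\le1/\eta$. For larger $t$ we have $|\mathcal E(t)|\le2\le2\eta t$. The theorem follows with $c=1/(24B)$. \qed

\paragraph{Proof of Corollary~\ref{cor:pred}.} If $\phi$ is real and $|\phi|\le1$, then $K_\delta\phi/(2m)\in\cF_\delta$ by Lemma~\ref{lem:kernel}(i). Apply Theorem~\ref{thm:main} to this test function and take the supremum over $\phi$. \qed

\paragraph{Proof of Corollary~\ref{cor:spec}.} Constants lie in the kernels of both $V$ and $W$. By polarization it suffices to treat $g=f$, where $f$ is complex-valued, has mean zero, and has bounded Lipschitz norm. The positive measures $\nu_h=\langle f,E_h(\cdot)f\rangle$ and $\nu=\langle f,E(\cdot)f\rangle$ have equal mass. By \eqref{eq:mix}, $\nu$ has a bounded density.

Let $c_1$ be the exponent in Theorem~\ref{thm:main}. The difference $\mathcal E$ of the Fourier transforms of $\nu_h$ and $\nu$ satisfies $\mathcal E(-t)=\overline{\mathcal E(t)}$ and
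\[
|\mathcal E(t)|\le C\min\{|t|,(1+|t|)h^{c_1}\}.
\]
Esseen's smoothing inequality \cite[Section~XVI.3]{Feller} gives, for $A\ge1$,
\[
\sup_I|\nu_h(I)-\nu(I)|\le C\int_0^A\frac{|\mathcal E(t)|}{t}\,dt+\frac CA\le Ch^{c_1}\big(A+\log(1/h)\big)+\frac CA .
\]
Taking $A=h^{-c_1/2}$ proves the first claim. For mean-zero $f$, the density of $\langle g,E(\cdot)f\rangle$ is the integral in the second claim. It is Lipschitz in $\omega$ by \eqref{eq:mix}, so the second claim follows from the first. \qed

\section{Data-driven approximation}\label{sec:data}

Let $x_j=\Phi^{j\Delta t}(x_0)$, $0\le j<N$, be samples lying in a fixed ball that contains $X$, with $\Delta t\le1$. Let $\mu_N$ be their empirical measure. Define $p_N$ and the $N\times N$ matrix $K_N$ by \eqref{eq:kernel}, with $\mu_N$ in place of $\mu$. With indices taken modulo $N$, put
\[
(V_Nu)_j=\frac{u_{j+1}-u_{j-1}}{2\Delta t},\qquad W_N=K_NV_NK_N .
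\]
The matrix $W_N$ is skew-symmetric and is computed from the samples alone. We measure the quality of the data by
\[
\epsilon_N=\mathcal W_1(\mu_N,\mu)+\Delta t+\frac1{N\Delta t},
\]
where $\mathcal W_1$ is the Wasserstein distance.

\begin{theorem}[Data-driven approximation]\label{thm:data}
Let Assumptions~\ref{A1} and~\ref{A2} hold. For every sufficiently small $a>0$ there are $C,c>0$ such that the following hold whenever $\epsilon_N^a\le h\le1$.
\begin{enumerate}[(i)]
\item For $f,g\in\cF_1$ and $t\ge0$,
\[
\big|\langle g,e^{tW_N}f\rangle_{L^2(\mu_N)}-\langle g,U^tf\rangle\big|\le C(1+t)h^c .
\]
\item If \eqref{eq:mix} holds, Corollary~\ref{cor:spec} holds with $\langle g,E_h(I)f\rangle$ replaced by the corresponding matrix element of the spectral projection of $W_N$.
\end{enumerate}
Moreover, if \eqref{eq:mix} holds and $\Delta t=N^{-1/2}$, then $\epsilon_N=O(N^{-1/(8n+8)})$ for $\mu$-a.e.\ $x_0$.
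\end{theorem}

Thus, for an exponentially mixing flow, taking $h$ to be a small negative power of $N$ gives polynomial convergence in the single limit $N\to\infty$.

\begin{proof}
On a fixed ball, $k\ge ch^{2m}$. Hence $d$, $q$, $1/d$, $1/q$ and $p$, together with their derivatives up to order three, are $O(h^{-C})$ there. The same holds for their empirical versions. Replacing $\mu$ by $\mu_N$ in \eqref{eq:kernel}, one integral at a time, gives $\|p-p_N\|_{C^1}\le Ch^{-C}\epsilon_N$.

The kernel of $W_N$ is $w_N(x,y)=\langle p_N(x,\cdot),V_Np_N(\cdot,y)\rangle_{L^2(\mu_N)}$. Replacing $V_N$ by $Y_1\cdot\nabla$ costs $O(h^{-C}\Delta t)$ from the interior indices and $O(h^{-C}/(N\Delta t))$ from the two end indices. Comparison with \eqref{eq:w} gives $|w-w_N|\le Ch^{-C}\epsilon_N$. Also $\Lip w\le Ch^{-C}$.

Let $\varpi$ be an optimal transport plan between $\mu$ and $\mu_N$. Lift $W$ and $W_N$ to skew-adjoint integral operators on $L^2(\varpi)$, through the first and second coordinate respectively. The lifts differ in Hilbert--Schmidt norm by at most $Ch^{-C}\epsilon_N^{1/2}$, which is at most $Ch$ if $a$ is small. The two lifts of a function in $\cF_1$ differ by $O(\epsilon_N^{1/2})=O(h)$. Claim~(i) follows from Duhamel's formula and Theorem~\ref{thm:main}.

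The lift of $W_N$ annihilates constants, so the proof of Corollary~\ref{cor:spec} applies to it and to the first lifts of $f$ and $g$. Passing to the second lifts costs $O(h)$. This proves Claim~(ii).

For the last statement, let $\mu^A=A^{-1}\int_0^A\delta_{\Phi^tx_0}\,dt$, and regard $X$ as a subset of a large torus. By \eqref{eq:mix}, the $j$th Fourier coefficient of $\mu^A-\mu$ has mean square at most $C(1+|j|)^2/A$. Therefore $\mathbb E\|\mu^A-\mu\|_{H^{-n-1}}^2\le C/A$.

By Borel--Cantelli, this norm is almost surely $O(A^{-1/4})$ along $A=i^4$. Mollifying Lipschitz test functions gives $\mathcal W_1(\mu^A,\mu)=O(A^{-1/(4n+4)})$ along this sequence. Between consecutive terms, $\mu^A$ changes by $O(A^{-1/4})$ in total variation, so the bound holds for all $A$. Finally, $\mathcal W_1(\mu_N,\mu^{N\Delta t})\le C\Delta t$.
\end{proof}

\section{Examples and discussion}\label{sec:ex}

Vector fields may be cut off outside a large ball. A flow on a closed manifold may be embedded in $\R^n$ and extended with strong normal contraction.

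\paragraph{Uniformly hyperbolic and quasiperiodic systems.} The SRB measure of an Axiom~A attractor of a $C^2$ flow \cite{BR} satisfies Assumption~\ref{A2} with $L$ constant. An ergodic product of systems satisfying both assumptions satisfies them again: take the product action, with $Y_1$ the diagonal generator. Products of attracting limit cycles give the torus rotations.

\paragraph{Lorenz 63 system.} Let $Y$ be the Lorenz vector field with the classical parameters $(10,28,8/3)$, let $X$ be its attractor \cite{Tucker}, and let $\mu$ be its physical measure. We use the following known facts; see \cite{APPV}, \cite[Section~2]{AMV} and \cite{AM}.
\begin{enumerate}[(a)]
\item Over $X$ there is a continuous invariant splitting $E^s\oplus E^{cu}$. The line $E^s$ is uniformly contracted. The plane $E^{cu}$ contains $Y$, and its area is uniformly expanded at some rate $\lambda_0>0$. The only equilibrium in $X$ is the origin, which is hyperbolic.
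\item $\mu$ is an ergodic SRB measure and satisfies \eqref{eq:mix}.
\item $\mu$ is a suspension measure over a compact cross-section that avoids the origin, and the return time has a finite exponential moment.
\end{enumerate}

\begin{prop}\label{prop:lorenz}
The Lorenz 63 system satisfies Assumptions~\ref{A1} and~\ref{A2}. Hence Theorems~\ref{thm:main}, \ref{thm:data} and Corollaries~\ref{cor:pred}, \ref{cor:spec} apply to it.
\end{prop}

\begin{proof}
A point within distance $a$ of the origin needs time at least $c\log(1/a)-C$ to reach the cross-section. By (c), $\mu\{|x|<a\}\le Ca^c$. Since $|Y(x)|\ge c|x|$ on $X$, the function $1/|Y|$ has a finite moment of positive order. Put $\epsilon=\lambda_0/4$ and $x_j=\Phi^{-j}x$. As in Lemma~\ref{lem:pesin}, the function
\[
L_0(x)=1+\sup_{j\ge0}e^{-\epsilon j}/|Y(x_j)|
\]
also has such a moment.

Choose $\nu_j\in E^{cu}(x_j)$ orthogonal to $Y(x_j)$, with $|\nu_j|=1/|Y(x_j)|$. Write
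\[
D\Phi^{-1}\nu_j=a_j\nu_{j+1}+b_jY(x_{j+1}),\qquad A_j=a_0\cdots a_{j-1},\quad A_0=1 .
\]
The frames $(Y(x_j),\nu_j)$ have unit area, so $|A_j|\le Ce^{-\lambda_0j}$. Also $|b_j|\le CL_0^2e^{2\epsilon j}$. The vector $e=\nu_0-(\sum_{j\ge0}A_jb_j)Y(x)$ satisfies $|e|\ge|\nu_0|\ge c$ and
\[
D\Phi^{-i}e=A_i\nu_i-\Big(\sum_{j\ge i}A_jb_j\Big)Y(x_i),\qquad |D\Phi^{-i}e|\le CL_0^2e^{-\lambda_0i/2}.
\]
So $e$ spans the unstable Oseledets line $E^u(x)$.

A unit vector of $E^{cu}(x)$ has coordinates $O(1)$ and $O(L_0)$ in the basis $(\nu_0,Y)$. It therefore has coordinates $O(1)$ and $O(L_0^2)$ in the basis $(e,Y)$. Assumption~\ref{A2} follows with $L=CL_0^2$.
\end{proof}

\paragraph{Two limitations.} The restriction to resolved scales cannot be dropped, and the kernel cannot be replaced by a sharp spectral cutoff.

\begin{prop}\label{prop:limits}
\leavevmode
\begin{enumerate}[(i)]
\item Let Assumption~\ref{A1} and \eqref{eq:mix} hold, and let $f\in\cF_1$ have mean zero and $\|f\|>0$. Then, for all small $h$,
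\[
\sup_{0\le t\le C\log(1/h)}\|(e^{tW_h}-U^t)f\|\ge\tfrac13\|U^1f-f\|>0 .
\]
\item Consider the geodesic flow of a closed hyperbolic surface, with the Liouville measure. Let $\mathsf P_A$ project onto the eigenfunctions of the Sasaki Laplacian with eigenvalue at most $A$. There is a smooth, mean-zero $f$ whose spectral measure for $\mathsf P_AV\mathsf P_A$ has an atom at $0$ of mass at least $c/\log A$, for all large $A$.
\end{enumerate}
\end{prop}

\begin{proof}
The functions $w(x,\cdot)$ have Lipschitz norm $O(h^{-C})$. By \eqref{eq:mix}, $\|WU^tf\|\le Ch$ at some time $t\le C\log(1/h)$. Writing $e(t)=\|(e^{tW}-U^t)f\|$, we obtain
\[
\|U^1f-f\|=\|U^{t+1}f-U^tf\|\le e(t+1)+e(t)+\|(e^{W}-1)U^tf\|\le e(t+1)+e(t)+Ch .
\]
The left side is positive by mixing. This proves Claim~(i).

For Claim~(ii), let $e_0$ be the lift of a normalized Laplace eigenfunction of the surface, with eigenvalue $\nu>0$. It generates an irreducible representation of $\mathrm{PSL}_2(\R)$. This representation has a smooth orthonormal basis $e_k$, $k\in\mathbb Z$, in which \cite{Bargmann}
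\[
Ve_k=b_ke_{k+1}-b_{k-1}e_{k-1},\qquad b_k=\tfrac12\sqrt{\nu+k(k+1)} ,
\]
and $e_k$ has Sasaki eigenvalue $\nu+2k^2$. The truncation retains the indices $|k|\le j$, for some $1\le j\le\sqrt A$.

The truncated operator has a null vector $z=\sum_kz_ke_k$ supported on $k\equiv j\pmod2$. It is determined by $b_kz_{k+1}=b_{k-1}z_{k-1}$, and normalized by $z_0=1$ or $z_1=1$. We have $z_{-k}=z_k$, and $b_{k-1}^2/b_k^2=1-2/k+O(k^{-2})$. Hence $z_k^2\le C/(1+|k|)$ and $\|z\|^2\le C\log A$. For $f=e_0+e_1$ we have $\langle z,f\rangle=1$. The atom therefore has mass at least $1/\|z\|^2$.
\end{proof}

The geodesic flow is Anosov and exponentially mixing \cite{Ratner}, and the true spectral measure of $f$ has no atom. The projection $\mathsf P_A$ has rank of order $A^{3/2}$. To reach accuracy $\epsilon$ uniformly over intervals, the Galerkin matrix therefore needs dimension at least $e^{c/\epsilon}$. By Theorem~\ref{thm:data}, a kernel matrix of dimension $O(\epsilon^{-C})$ suffices for the same flow.

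\section{Concluding remarks}\label{sec:concl}

A kernel-compactified generator produces quasiperiodic, energy-conserving dynamics. We have shown that on a large class of chaotic attractors these dynamics agree with the true ones on resolved scales for a time polynomial in the inverse bandwidth. Fine-scale oscillations are slowed down and stored, and the smoothness of the SRB measure along unstable manifolds prevents their early return.

Our exponent $c$ is small, and its optimal value is unknown. We treat rational quadratic kernels of shrinking bandwidth. Their polynomial tails are used in Lemma~\ref{lem:kernel} and, through it, in Lemma~\ref{lem:diffuse}. Gaussian kernels, and the particular semigroup built from a fixed kernel in the main theorem of \cite{DGS}, are not covered. We have not verified Assumption~\ref{A2} for the R\"ossler system, and we do not know whether its moment condition can be removed.

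\begin{thebibliography}{99}\small

\bibitem{AC} D.~Appel\"o, T.~Colonius, A high-order super-grid-scale absorbing layer and its application to linear hyperbolic systems, J. Comput. Phys. 228 (2009).

\bibitem{AM} V.~Ara\'ujo, I.~Melbourne, Exponential decay of correlations for nonuniformly hyperbolic flows with a $C^{1+\alpha}$ stable foliation, including the classical Lorenz attractor, Ann. Henri Poincar\'e 17 (2016).

\bibitem{AMV} V.~Ara\'ujo, I.~Melbourne, P.~Varandas, Rapid mixing for the Lorenz attractor and statistical limit laws for their time-1 maps, Comm. Math. Phys. 340 (2015).

\bibitem{APPV} V.~Ara\'ujo, M.~J.~Pacifico, E.~R.~Pujals, M.~Viana, Singular-hyperbolic attractors are chaotic, Trans. Amer. Math. Soc. 361 (2009).

\bibitem{Bargmann} V.~Bargmann, Irreducible unitary representations of the Lorentz group, Ann. of Math. 48 (1947).

\bibitem{BP} L.~Barreira, Ya.~Pesin, Nonuniform Hyperbolicity, Cambridge University Press, 2007.

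\bibitem{BKL} M.~Blank, G.~Keller, C.~Liverani, Ruelle--Perron--Frobenius spectrum for Anosov maps, Nonlinearity 15 (2002).

\bibitem{BR} R.~Bowen, D.~Ruelle, The ergodic theory of Axiom A flows, Invent. Math. 29 (1975).

\bibitem{CH} R.~Coifman, M.~Hirn, Bi-stochastic kernels via asymmetric affinity functions, Appl. Comput. Harmon. Anal. 35 (2013).

\bibitem{Colbrook} M.~J.~Colbrook, The mpEDMD algorithm for data-driven computations of measure-preserving dynamical systems, SIAM J. Numer. Anal. 61 (2023).

\bibitem{CT} M.~J.~Colbrook, A.~Townsend, Rigorous data-driven computation of spectral properties of Koopman operators for dynamical systems, Comm. Pure Appl. Math. 77 (2024).

\bibitem{Conradie} G.~Conradie, N.~Boull\'e, J.-C.~Loiseau, S.~L.~Brunton, M.~J.~Colbrook, Trustworthy Koopman operator learning: invariance diagnostics and error bounds, arXiv:2603.15091.

\bibitem{DGS} S.~Das, D.~Giannakis, J.~Slawinska, Reproducing kernel Hilbert space compactification of unitary evolution groups, Appl. Comput. Harmon. Anal. 54 (2021); arXiv:1808.01515.

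\bibitem{DZ} S.~Dyatlov, M.~Zworski, Stochastic stability of Pollicott--Ruelle resonances, Nonlinearity 28 (2015).

\bibitem{FS} F.~Faure, J.~Sj\"ostrand, Upper bound on the density of Ruelle resonances for Anosov flows, Comm. Math. Phys. 308 (2011).

\bibitem{Feller} W.~Feller, An Introduction to Probability Theory and Its Applications, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{GS} S.~Gou\"ezel, L.~Stoyanov, Quantitative Pesin theory for Anosov diffeomorphisms and flows, Ergodic Theory Dynam. Systems 39 (2019).

\bibitem{KM} M.~Korda, I.~Mezi\'c, On convergence of extended dynamic mode decomposition to the Koopman operator, J. Nonlinear Sci. 28 (2018).

\bibitem{LY} F.~Ledrappier, L.-S.~Young, The metric entropy of diffeomorphisms. Part I, Ann. of Math. 122 (1985).

\bibitem{Liverani} C.~Liverani, Decay of correlations, Ann. of Math. 142 (1995).

\bibitem{PS} N.~A.~Petersson, B.~Sj\"ogreen, Super-grid modeling of the elastic wave equation in semi-bounded domains, Commun. Comput. Phys. 16 (2014).

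\bibitem{Ratner} M.~Ratner, The rate of mixing for geodesic and horocycle flows, Ergodic Theory Dynam. Systems 7 (1987).

\bibitem{Tucker} W.~Tucker, A rigorous ODE solver and Smale's 14th problem, Found. Comput. Math. 2 (2002).

\bibitem{GV} C.~Valva, D.~Giannakis, Consistent spectral approximation of Koopman operators using resolvent compactification, arXiv:2309.00732.

\bibitem{VG} C.~Valva, D.~Giannakis, Physics-informed spectral approximation of Koopman operators, arXiv:2408.05663.

\end{thebibliography}

\end{document}
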